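\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\QH}{{\rm QH}}
\newcommand{\CF}{{\rm CF}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

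\begin{document}

\title{Isotropy and inessential Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study circle subgroups of the Hamiltonian group of a closed symplectic manifold that are contractible as loops. McDuff and Tolman proved that such an action cannot have a semifree maximum. They also proved that a homologically visible fixed component, for instance a semifree one, lies on the zero level of the normalized moment map if the isotropy everywhere above it has order at most two. For holomorphic actions on K\"ahler manifolds we obtain this conclusion with no hypothesis on the isotropy. For arbitrary symplectic manifolds we show that the isotropy on a single level set suffices: an action that is free on one level never contracts, and a semifree component of a contractible action has moment value zero if the isotropy near its own level has order at most two. The K\"ahler result comes from counting sections of a resolution of the graph of the complexified action. The others come from comparing two Hamiltonians whose Floer differentials vanish.
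\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of deciding, from its stabilizers, whether a circle action on a closed connected symplectic manifold $(M,\om)$ is {\bf essential}, that is, nonzero in $\pi_1(\Ham(M,\om))$. We write $\La_K$ for the circle action generated by a nonconstant moment map $K$, and always normalize $K$ so that $\int_M K\om^n=0$.

McDuff--Slimowitz~\cite{MSl} showed that semifree actions are essential. McDuff--Tolman~\cite{MT} then used the Seidel representation to constrain the fixed points of inessential actions; McDuff~\cite{Mc1} surveys the subject. Away from the extrema of $K$, the main theorem of~\cite{MT} needs a bound on the isotropy over a whole superlevel set, because the contribution of a fixed component to the Seidel element might otherwise cancel. We remove this bound for K\"ahler actions, and in general replace it by a condition on one level.

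The results on the Hamiltonian group come first. We then state the two theorems on which they rest and deduce them.

\subsection{Results on the Hamiltonian group}

We use the terminology of~\cite{MT}. A subset of $M$ has {\bf at most $k$-fold isotropy} if all its finite stabilizers have order at most $k$. A fixed component $F$ is {\bf semifree} if its nonzero weights are all $\pm1$, and $m(F)$ denotes the sum of its weights. If the negative normal bundle of $F$ is the sum of bundles $E_j$ of weights $-k_j$, then the {\bf obstruction bundle} of $F$ is
\begin{equation}\label{eq:E}
\Ee=\bigoplus_j E_j\otimes\C^{k_j-1}\longrightarrow F .
\end{equation}
Its Euler class $e(\Ee)\in H^*(F;\Q)$ equals $1$ when every $k_j$ is $1$. The component is {\bf homologically visible} if $e(\Ee)\neq0$ and all its positive weights are $+1$. Thus semifree components are visible.

Theorems 1.1 and 1.2 of~\cite{MT} say the following about an inessential action. Its maximal fixed component is not visible, and in particular not semifree. Moreover, if $F$ is visible and all of $\{K>K(F)\}$ has at most twofold isotropy, then $F$ is semifree and
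\begin{equation}\label{eq:main}
K(F)=m(F)=0 .
\end{equation}
For semifree $F$, equation \eqref{eq:main} was known without the isotropy hypothesis in two cases: when the circle contracts inside a compact Lie subgroup~\cite{MT2}, and when it lies in the torus of a toric manifold \cite[Proposition 1.4]{MT}. Humili\`ere--Jannaud--Leclercq~\cite{HJL} have since shown that, on rational manifolds, actions with semifree extrema stay essential in the spectral completion of $\Ham$. We know of no later work that weakens the isotropy hypothesis.

The levels just below a semifree maximum carry a free action. So our first result contains \cite[Theorem 1.1]{MT}.

\begin{theorem}\label{thm:free}
Suppose that the Hamiltonian circle $\La_K$ acts freely on one nonempty level set of $K$. Then $\La_K$ is essential in $\Ham(M,\om)$.
\end{theorem}

Call the action {\bf K\"ahler} if it preserves an integrable $\om$-compatible complex structure. Circle subgroups of the torus of a toric manifold are K\"ahler, as are the actions coming from $\C^*$-actions on smooth projective varieties. By Karshon~\cite{Kar}, so is every Hamiltonian circle action in dimension four. In the next theorem nothing is assumed about the contraction, which need not have any relation to the complex structure.

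\begin{theorem}\label{thm:kahler}
Let $\La_K$ be a K\"ahler action that is inessential in $\Ham(M,\om)$, and let $F$ be a fixed component.
\smallskip

\noindent{\rm (i)} If $e(\Ee)\ne0$ then $K(F)\le0$, and equality implies $m(F)=0$.
\smallskip

\noindent{\rm (ii)} If $F$ is homologically visible, in particular if it is semifree, then $K(F)=m(F)=0$.
\end{theorem}

\begin{corollary}\label{cor:weights}
For an inessential K\"ahler action, every fixed point with $K>0$ has a weight $\le-2$, and every fixed point with $K<0$ has a weight $\ge2$.
\end{corollary}

The remaining conclusion of~\cite{MT}, that a visible $F$ is semifree, is false without the isotropy hypothesis: see Example~\ref{ex:visible}.

On a general symplectic manifold we prove the following.

\begin{theorem}\label{thm:twofold}
Let $\La_K$ be an inessential Hamiltonian circle action on a closed symplectic manifold, and let $F$ be a semifree fixed component.
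\smallskip

\noindent{\rm (i)} Every regular level of $K$ strictly between $0$ and $K(F)$ contains a point whose stabilizer has order at least three.
\smallskip

\noindent{\rm (ii)} If some neighborhood of the level set $\{K=K(F)\}$ has at most twofold isotropy, then $K(F)=m(F)=0$.
\end{theorem}

The neighborhood in (ii) may be arbitrarily thin. When $F$ is the only fixed component on its level, the hypothesis in (ii) follows from that of~\cite{MT}, since stabilizers are constant along the gradient lines of $K$ for an invariant metric.

We can also localize the bound on the asymmetry of the moment interval $[K_{\min},K_{\max}]$ in \cite[Corollary 1.7]{MT}, where all of $M$ is assumed to have at most $k$-fold isotropy.

\begin{proposition}\label{prop:skew}
Let $\La_K$ be inessential, and let $\mu\in K(M)$ be a regular value whose level set has at most $k$-fold isotropy. Then
$$
-(k-1)K_{\max}\le\mu\le(k-1)|K_{\min}| .
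$$
In particular, $K_{\max}\le(k-1)|K_{\min}|$ as soon as the weights at the maximum are all $\ge-k$.
\end{proposition}

One would like \eqref{eq:main} to hold for every semifree component of every inessential action. We have neither proved nor disproved this for non-K\"ahler actions. Remark~\ref{rmk:open} describes the case that is left.

\subsection{Results on the Seidel representation}

Let $\Ss(\La_K)$ be the Seidel element~\cite{Sei} of the action, and let $v$ be the valuation on quantum homology; see \S\ref{ss:floer}. If $\La_K$ is inessential then $\Ss(\La_K)$ is the unit and $v(\Ss(\La_K))=0$. If the maximum is semifree then $v(\Ss(\La_K))=K_{\max}$ by \cite[Theorem 1.9]{MT}. The next theorem, proved in \S\ref{sec:seidel}, gives lower bounds from any level. We write $M^{\Z/2}$ for the fixed set of the half turn.

\begin{theorem}\label{thm:seidel}
Let $\La_K$ be a Hamiltonian circle action on a closed symplectic manifold. Let $\mu\in K(M)$ be a regular value whose level set has at most $k$-fold isotropy.
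\smallskip

\noindent{\rm (i)} $v(\Ss(\La_K))\ge\frac1k\,\mu+\frac{k-1}k\,K_{\min}$.
\smallskip

\noindent{\rm (ii)} If $k\le2$ and some component of $M^{\Z/2}$ lies in $\{K>\mu\}$, then $v(\Ss(\La_K))\ge\mu$.
\end{theorem}

A contraction of $\La_K$ moves a point of a fixed component $F$ over a sphere. We call its homology class $B_F$. With the orientation chosen in \S\ref{ss:bundles},
\begin{equation}\label{eq:BF}
\om(B_F)=-K(F),\qquad c_1(B_F)=m(F).
\end{equation}
The following theorem is proved in \S\ref{sec:kahler}.

\begin{theorem}\label{thm:effective}
Let $\La_K$ be an inessential K\"ahler action, and let $F$ be a fixed component with $e(\Ee)\neq0$. Then $B_F$ is a sum, possibly empty, of classes of nonconstant holomorphic spheres in $M$.
\end{theorem}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:skew} and Theorem~\ref{thm:free}}]
Since $v(\Ss(\La_K))=0$, Theorem~\ref{thm:seidel}(i) gives $\mu\le(k-1)|K_{\min}|$. The other inequality is the same statement for $-K$. If the weights at the maximum are $\ge-k$, the levels just below it have at most $k$-fold isotropy, and we let $\mu\to K_{\max}$.

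Taking $k=1$, we see that an inessential circle can act freely only on the level $\mu=0$. But if it acts freely on one nonempty level, then it acts freely on all nearby levels. This proves Theorem~\ref{thm:free}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:kahler} and Corollary~\ref{cor:weights}}]
By Theorem~\ref{thm:effective}, either $\om(B_F)>0$ or $B_F=0$. So (i) follows from \eqref{eq:BF}. If the positive weights at $F$ are all $+1$, then the obstruction bundle of $F$ for the reversed action has rank zero. Applying (i) to $-K$ gives $K(F)\ge0$, and (ii) follows. The corollary is the rank zero case of (i), applied to $K$ and to $-K$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:twofold}}]
For (i) we may assume $K(F)>0$, reversing the action if necessary. A semifree $F$ is a component of $M^{\Z/2}$. If a regular level $\mu\in(0,K(F))$ had at most twofold isotropy, Theorem~\ref{thm:seidel}(ii) would give $0\ge\mu$. This proves (i).

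Under the hypothesis of (ii), all levels close to $K(F)$ have at most twofold isotropy. Hence $K(F)=0$ by (i). By Lemma~\ref{le:perturb} below, the action is also inessential for nearby symplectic forms $\om_\tau$, whose moment maps satisfy $K_\tau(F)=K(F)-\tau m(F)$. Since $K_\tau\to K$ uniformly, the hypothesis of (ii) holds for $K_\tau$ when $\tau$ is small. Therefore $K_\tau(F)=0$ for all small $\tau$, and $m(F)=0$.
\end{proof}

\section{Bundles, Gromov--Witten invariants and Floer homology}

This section fixes conventions and states the standard results that we use. As in~\cite{MT}, we make no semipositivity assumption, and so rely on the virtual constructions of Gromov--Witten invariants and Floer homology. Our sign convention is $\om(X_H,\cdot)=-dH$. The element $s=e^{2\pi it}\in S^1$ acts by the time $t$ flow $\phi_s$ of $K$.

We shall use that $K$ is a perfect Morse--Bott function over $\Q$ \cite{Kir}. Thus the rational homology of each sublevel set injects into that of $M$, and
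\begin{equation}\label{eq:perfect}
\dim H_*(M^{S^1};\Q)=\dim H_*(M;\Q).
\end{equation}

\subsection{Bundles over the two sphere}\label{ss:bundles}

Write $\CP^1=D_0\cup D_\infty$, where $D_0=\{|s|\le1\}$ and $D_\infty=\{|s|\ge1\}$. Let $P\to\CP^1$ be the bundle obtained from $D_0\times M$ and $D_\infty\times M$ by the identification
\begin{equation}\label{eq:glue}
(s,\phi_s(x))_0\sim(s,x)_\infty .
\end{equation}
Its {\bf coupling class} $u_\La\in H^2(P;\R)$ is the unique class that restricts to $[\om]$ on the fibers and satisfies $u_\La^{n+1}=0$. Let $c_{\rm vert}$ be the first Chern class of the vertical tangent bundle. A fixed point $x$ defines a constant section $\si_x$, and by \cite[Lemma 2.2]{MT}
\begin{equation}\label{eq:sections}
u_\La(\si_x)=-K(x),\qquad c_{\rm vert}(\si_x)=m(x).
\end{equation}

If $\La_K$ is inessential, there is a smooth family $\psi_s\in\Ham(M,\om)$, $s\in D_\infty$, with $\psi_s=\phi_{s/|s|}$ near $|s|=1$. We call it a {\bf contraction}. Define $\Theta:P\to M$ by $\Theta(s,z)_0=z$ and $\Theta(s,x)_\infty=\psi_s(x)$. This map is a symplectomorphism on each fiber, so $\Theta^*[\om]=u_\La$ and $\Theta^*c_1=c_{\rm vert}$. For $x\in F$ set $B_F=\Theta_*[\si_x]$. Then \eqref{eq:BF} follows from \eqref{eq:sections}.

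\begin{lemma}\label{le:perturb}
Let $\La_K$ be inessential, and let $\gamma$ be an invariant closed $2$-form representing $c_1(M)$. For small $\tau$, the action is Hamiltonian and inessential with respect to $\om_\tau=\om+\tau\gamma$. Its normalized moment map satisfies $K_\tau(F)=K(F)-\tau m(F)$.
\end{lemma}

\begin{proof}
The forms $\psi_s^*\om_\tau$ are cohomologous to $\om_\tau$, are uniformly close to it, and are equal to it near $|s|=1$. Moser's argument with parameters therefore deforms $\psi_s$, relative to the boundary, to a family in $\Symp(M,\om_\tau)$. So the circle contracts in this group, has zero flux, and is Hamiltonian. It contracts in $\Ham(M,\om_\tau)$ because $\pi_1(\Ham)\to\pi_1(\Symp)$ is injective \cite[Chapter 10]{MS1}. The coupling class of $\om_\tau$ is $\Theta^*[\om_\tau]$. Hence $K_\tau(F)=-\om_\tau(B_F)$, and the formula follows from \eqref{eq:BF}.
\end{proof}

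\subsection{Gromov--Witten invariants}\label{ss:gw}

Let $(X,\Om)$ be a closed symplectic manifold, let $A\in H_2(X;\Z)$, and let $Z$ be a rational cycle in $X$. Given an $\Om$-tame almost complex structure, the {\bf cutdown moduli space} consists of the genus zero stable maps in class $A$ with one marked point, that point being mapped to $Z$. We need two properties of the invariant $\GW^X_{A,1}(Z)$; see \cite{FO}, \cite[\S3.1 and \S4.2]{MT} and \cite[\S7.2]{MS2}.
\smallskip

\noindent{\bf (G1)} It does not depend on the tame almost complex structure, and it vanishes if the cutdown moduli space is empty.
\smallskip

\noindent{\bf (G2)} Suppose that near the cutdown space the moduli space is a manifold of embedded spheres, whose tangent spaces are given by the kernels of the linearized operators. Suppose also that $Z$ is smooth along the image of the cutdown space and that the evaluation map is transverse to it. Then the invariant is the Euler number of the bundle of cokernels over the cutdown space.

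\subsection{Spectral invariants and the Seidel element}\label{ss:floer}

Let $\K$ be the field of series $\sum r_\kappa t^\kappa$, with $r_\kappa,\kappa\in\R$, having finitely many terms above any given exponent. Set $\QH(M)=H_*(M;\R)\otimes\K$; thus we put the grading variable $q$ of~\cite{MT} equal to $1$. The valuation $v(y)$ is the largest exponent occurring in $y$, and $v(y*y')\le v(y)+v(y')$.

For $y\neq0$ and any Hamiltonian $H$, let $c(y,H)$ be the spectral invariant of Schwarz and Oh. We use the following properties; see \cite{Oh2,U}, \cite[\S2]{Mc2} and \cite[Chapter 12]{MS2}.
\smallskip

\noindent{\bf (S1)} $c(y,0)=v(y)$, and $c(y,H+\alpha)=c(y,H)+\alpha$ for constants $\alpha$.
\smallskip

\noindent{\bf (S2)} If $H\le H'$ then $c(y,H)\le c(y,H')$.
\smallskip

\noindent{\bf (S3)} $c(y,K)=v(\Ss(\La_K)*y)$.

\begin{definition}
A number $\rho$ is {\bf nonresonant} if $j\rho\notin\Z$ whenever $j$ is the order of a finite stabilizer. A function $H:M\to\R$ is {\bf admissible} if its only $1$-periodic orbits are the constant orbits at points of $M^{S^1}$, and if near each fixed component it has the form $\rho K+{\rm const}$ with $\rho$ nonresonant.
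\end{definition}

The absolute value of each nonzero weight is the order of a stabilizer. So an admissible function is nondegenerate in the Morse--Bott sense. Morse--Bott Floer complexes and their continuation maps are constructed on all closed symplectic manifolds in \cite{FOOO1,FOOO2}. We use them in the following form.
\smallskip

\noindent{\bf (F1)} For admissible $H$ there is a complex $\CF(H)=H_*(M^{S^1};\R)\otimes\K$ with homology $\QH(M)$. For nonzero $a\in H_*(F)$ the element $a\,t^\kappa$ has action $H(F)+\kappa$, and the action of a sum is the largest action of its terms. The differential lowers action, and $c(y,H)$ is the infimum of the actions of the cycles representing $y$.
\smallskip

\noindent{\bf (F2)} If $H_-\le H_+$ are admissible, the continuation map $\Phi:\CF(H_+)\to\CF(H_-)$ induces the identity on $\QH(M)$ and does not increase action. If $H_-=H_+$ near a fixed component $F$, then for $a\in H_*(F)$
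$$
\Phi(a)=a+\mbox{terms of smaller action}.
$$

Let us recall why the theory takes this form. One starts from chains on $M^{S^1}$. The differential is then the classical one plus terms that lower action by at least a fixed amount, and the homological perturbation lemma transfers the complex and the continuation maps to $H_*(M^{S^1})\otimes\K$. To obtain (F2), use a monotone homotopy from $H_+$ to $H_-$. The drop in action along a continuation solution is at least its energy. So a solution with no drop is independent of the $\R$-variable, and is a constant map to a fixed point at which $H_+=H_-$. Near $F$ the homotopy is stationary. The constant solutions in $F$ are therefore regular, and they induce the identity on chains in $F$.

\section{Estimating the Seidel element}\label{sec:seidel}

In this section we prove Theorem~\ref{thm:seidel} by placing two admissible functions between a constant and $K$.

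\subsection{A comparison lemma}

The use of a stationary continuation solution at a point where two Hamiltonians touch goes back to Kerman--Lalonde~\cite{KL} and Oh~\cite{Oh1}, who applied it at a maximum. The vanishing of Floer differentials for reasons of dimension is a familiar device; it is used for Hamiltonian maps of finite order by Atallah--Shelukhin~\cite{AS}. The Floer theory of functions of a moment map is studied in a noncompact setting by Ritter--\v Zivanovi\'c~\cite{RZ}.

\begin{lemma}\label{le:compare}
Let $H_-\le H_+$ be admissible functions that agree near some fixed component $F$. If $H_+\ge\alpha$ and $H_-\le K+\beta$ for constants $\alpha$ and $\beta$, then
$$
v(\Ss(\La_K))\ge\alpha-\beta .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:perfect}, the complexes $\CF(H_\pm)$ have the same dimension over $\K$ as their homology. Hence their differentials vanish. Each class in $\QH(M)$ then has exactly one representative in each complex, and its spectral invariant is the action of that representative.

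Let $y\ne0$ be the class represented by $[F]\in\CF(H_+)$. In $\CF(H_-)$ it is represented by $\Phi([F])$. By (F2),
$$
c(y,H_+)=H_+(F)=H_-(F)=c(y,H_-).
$$
Now (S1)--(S3) give
$$
v(y)+\alpha\le c(y,H_+)=c(y,H_-)\le v(\Ss(\La_K)*y)+\beta\le v(\Ss(\La_K))+v(y)+\beta .
$$
The lemma follows.
\end{proof}

For the rest of the section, $\mu$ and $k$ are as in Theorem~\ref{thm:seidel} and $r=K-\mu$. By compactness and the slice theorem, there is $\delta>0$ such that the slab $\{|r|\le\delta\}$ contains no fixed points and has at most $k$-fold isotropy. Fix a smooth convex function of $r$, denoted $\theta$, that equals $|r|$ for $|r|\ge\delta$. Then
$$
\theta\ge|r|,\qquad|\theta'|\le1 .
$$
Let $R$ be the maximum of $\theta$ on $M$.

The flow of a function $h(r)$ moves a point along its circle orbit with speed $h'(r)$, which we call the {\bf slope}. A point with stabilizer of order $j$ is $1$-periodic exactly when $j\,h'(r)\in\Z$. Only finitely many numbers in $[0,1]$ are resonant. So for all small $\eps>0$ the numbers $\eps$, $\frac1k-\eps$, $\frac12\pm\eps$ and $1-\eps$ are nonresonant, and we consider only such $\eps$.

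\subsection{Levels with at most $k$-fold isotropy}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:seidel}(i)}]
Take $\eps<1/(2k)$ and set
$$
H_+=\eps r,\qquad H_-=\eps r-\Bigl(\frac1k-2\eps\Bigr)\frac{\theta-r}2 .
$$
Then $H_-\le H_+$, with equality on $\{r\ge\delta\}$, and hence near the maximum of $K$.

The function $H_+$ is admissible. The slope of $H_-$ is $\eps$ above the slab and $\frac1k-\eps$ below it. In the slab it lies in $[\eps,\frac1k-\eps]$, and the stabilizers there have order at most $k$, so the slab contains no $1$-periodic orbits. Thus $H_-$ is admissible too.

We have $H_+\ge-\eps R$. Since $\theta\ge-r$,
$$
H_-=\frac{r-\theta}{2k}+\eps\theta\le\frac rk+\eps R\le K-\frac\mu k-\frac{k-1}k\,K_{\min}+\eps R .
$$
Apply Lemma~\ref{le:compare} and let $\eps\to0$.
\end{proof}

\subsection{Levels with at most twofold isotropy}

Now the slopes may not cross $\frac12$ in the slab. We let the slope of $H_+$ rise from about $0$ to just below $\frac12$, and that of $H_-$ fall from about $1$ to just above $\frac12$. Above the slab the two functions then almost coincide, and a small correction makes them equal near one component of $M^{\Z/2}$.

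\begin{proof}[{\bf Proof of Theorem~\ref{thm:seidel}(ii)}]
Let $N$ be a component of $M^{\Z/2}$ contained in $\{r>0\}$. We may assume that $\delta$ was chosen so small that $N\subset\{r>\delta\}$. Fix an invariant function $\chi:M\to[0,1]$, supported in $\{r>\delta\}$, that equals $1$ near $N$ and $0$ near the other components of $M^{\Z/2}$. For $\eps<\frac14$ set
$$
H_+=\tfrac14r+(\tfrac14-\eps)\theta+2\eps R,\qquad h=\tfrac34r-(\tfrac14-\eps)\theta .
$$
Their difference is
$$
H_+-h=\tfrac12(\theta-r)+2\eps(R-\theta)\ge0,
$$
and it equals $2\eps(R-r)$ on $\{r\ge\delta\}$. Define
$$
H_-=h+\chi\,(H_+-h).
$$
Then $H_-\le H_+$, with equality near $N$. Since $N$ is closed and invariant, it contains a fixed component.

We check admissibility. The slope of $H_+$ is $\eps$ below the slab, is $\frac12-\eps$ above it, and lies in $[\eps,\frac12-\eps]$ inside it. As the stabilizers in the slab have order at most two, $H_+$ is admissible.

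The function $H_-$ is invariant, so its flow preserves $r$. On $\{r\le\delta\}$ it equals $h$, whose slope is $1-\eps$ below the slab and lies in $[\frac12+\eps,1-\eps]$ inside it. So the only $1$-periodic points in this region are the points of $M^{S^1}$. On $\{r\ge\delta\}$ we have
$$
H_-=\tfrac12r+\eps\bigl(r+2\chi\,(R-r)\bigr),
$$
so that its time one map converges there to the half turn as $\eps\to0$. Let $U$ be an invariant open neighborhood of $M^{\Z/2}$ on which $\chi$ takes only the values $0$ and $1$. The half turn has no fixed point in the compact set $\{r\ge\delta\}\smallsetminus U$. For small $\eps$, neither has the time one map of $H_-$. On $U\cap\{r\ge\delta\}$ the function $H_-$ is locally $(\frac12\pm\eps)K+{\rm const}$, and these slopes are nonresonant. Thus $H_-$ is admissible.

Finally, $\theta\ge-r$ gives
$$
H_+\ge0,\qquad H_-\le h+2\eps R\le K-\mu+3\eps R .
$$
By Lemma~\ref{le:compare}, $v(\Ss(\La_K))\ge\mu-3\eps R$ for all small $\eps$.
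\end{proof}

\section{The K\"ahler case}\label{sec:kahler}

In this section we prove Theorem~\ref{thm:effective}. Let $J$ be the invariant complex structure, and let $F$ be a fixed component with $e(\Ee)\ne0$.

When $F$ is the maximum, the sections $\si_x$, $x\in F$, have the least area among holomorphic sections of $P$, so that nothing can cancel them. This is the observation of Seidel used in \cite[Lemma 3.1 and Proposition 3.3]{MT}. For general $F$ we replace $P$ by a manifold $X$ that maps holomorphically both to $P$ and to $\CP^1\times M$. The two maps give two area inequalities, and together these isolate the sections through $F$.

\subsection{Resolving the graph of the action}

The circle action extends to a holomorphic action $\phi_s$ of $\C^*$, whose radial part is the gradient flow of $K$. Thus $K(\phi_s(y))$ increases with $|s|$, strictly so unless $y$ is fixed. Every point $y$ has a limit
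$$
y_0=\lim_{s\to0}\phi_s(y)\in M^{S^1},\qquad K(y_0)\le K(y).
$$
We regard $P$ as the holomorphic bundle obtained by gluing $\C\times M$ to $(\CP^1\smallsetminus\{0\})\times M$ by \eqref{eq:glue}, now for all $s\in\C^*$. It is a K\"ahler quotient of $\C^2\times M$ by the circle, and so is K\"ahler; compare \cite[\S2.1]{MT}.

Let $\Ga\subset M\times P$ be the closure of the set of points $\bigl(y,(s,y)_\infty\bigr)$ with $s\ne0$. Over $\C$ it is the closure of the graph
$$
\{(s,y,\phi_s(y)):s\ne0\}\subset\C\times M\times M .
$$
By a theorem of Sommese~\cite{Som}, a holomorphic $\C^*$-action with fixed points on a compact connected K\"ahler manifold extends to a meromorphic map $\CP^1\times M\dashrightarrow M$. Hence $\Ga$ is an irreducible analytic subset.

By Hironaka's theorem, in the analytic form given in~\cite{BM}, finitely many blowups of $M\times P$ along smooth centers produce a resolution $X\to\Ga$ that is an isomorphism over the smooth points of $\Ga$. Such blowups preserve the K\"ahler property, so $X$ is a compact K\"ahler manifold. We write $J_X$ for its complex structure. There are holomorphic maps
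$$
\pi:X\to\CP^1,\qquad p:X\to M,\qquad f:X\to P,\qquad g:\pi^{-1}(\C)\to M,
$$
where $f=(\pi,g)_0$ over $\C$. Over $\CP^1\smallsetminus\{0\}$ we identify $X$ with a product by means of $(\pi,p)$. Then $g(s,y)=\phi_s(y)$ for $s\in\C^*$.

We know nothing about most of the fiber $\pi^{-1}(0)$. The only part of it that we need is described by the next lemma. Given $x\in F$, choose holomorphic coordinates $\xi=(\xi^0,\xi^+,\xi^-)$ centered at $x$, on the polydisc of radius $2$, in which the circle acts linearly. The coordinates $\xi^0$ have weight $0$, the $\xi^+_i$ have weights $w_i>0$, and the $\xi^-_j$ have weights $-k_j<0$. Write $(s,\xi,\eta)$ for the resulting coordinates on $\C\times M\times M$.

\begin{lemma}\label{le:local}
Near $(0,x,x)$, the space $\Ga$ is given by the equations
\begin{equation}\label{eq:local}
\eta^0=\xi^0,\qquad\eta^+_i=s^{w_i}\xi^+_i,\qquad\xi^-_j=s^{k_j}\eta^-_j .
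\end{equation}
In particular it is smooth there, with coordinates $(s,\xi^0,\xi^+,\eta^-)$, and $X\to\Ga$ is an isomorphism over a neighborhood of this point.
\end{lemma}

\begin{proof}
The $\C^*$-action is linear along any orbit segment that stays in the polydisc. A small solution of \eqref{eq:local} with $s\neq0$ lies on the graph, since the modulus of each coordinate is monotone along the linear orbit segment from $\xi$ to $\eta$.

Conversely, suppose that $y$ and $\phi_s(y)$ are both very close to $x$, where $0<|s|<1$. We claim that $\phi_\lambda(y)$ stays in the unit polydisc for $|s|\le\lambda\le1$. As $\lambda$ decreases, $\xi^0$ is constant and $\xi^+$ shrinks. So the trajectory could leave only at a point very close to the compact set
$$
\{\xi^0=0,\ \xi^+=0,\ \max_j|\xi^-_j|=1\}.
$$
On this set $K\le K(F)-2c$ for some $c>0$. Since $K$ keeps decreasing along the trajectory, we would get $K(\phi_s(y))\le K(F)-c$. This is impossible when $\phi_s(y)$ is close enough to $x$, which proves the claim.

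Thus \eqref{eq:local} describes the graph near $(0,x,x)$ for $s\ne0$. The points with $s\neq0$ are dense in the manifold defined by \eqref{eq:local}, so that manifold is the closure.
\end{proof}

Let $W$ be a small neighborhood of $F$ in the manifold $\{y:y_0\in F\}$. In the above coordinates it is given by $\xi^-=0$. By Lemma~\ref{le:local}, for each $y\in W$ the map $s\mapsto(s,y)$ extends to a holomorphic section $u_y$ of $\pi$, with $\eta^-=0$ near $s=0$. These sections depend smoothly on $y$. Let $A\in H_2(X;\Z)$ be their common class. Then
\begin{equation}\label{eq:A}
\pi_*A=[\CP^1],\qquad p_*A=0,\qquad u_\La(f_*A)=-K(F).
\end{equation}

\subsection{A nonzero invariant}

Since $e(\Ee)\ne0$, Thom's realization theorem gives a closed oriented submanifold $C\subset F$ with $\int_Ce(\Ee)\neq0$. Take a small disc bundle in the negative normal bundle of $F$, restricted to $C$. Its boundary lies in $\{K<K(F)\}$ and bounds in $M$. As $K$ is perfect, it also bounds a rational chain in $\{K<K(F)\}$. We obtain a rational cycle $Z$ that coincides with the disc bundle near $C$ and satisfies
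\begin{equation}\label{eq:Z}
Z\subset C\cup\{K<K(F)\}.
\end{equation}
We place $Z$ in the fiber $\pi^{-1}(\infty)=M$.

\begin{lemma}\label{le:cut}
Every $J_X$-holomorphic stable map in class $A$ whose marked point is mapped to $Z$ is a section $u_y$ with $y\in C$, marked at $\infty$.
\end{lemma}

\begin{proof}
Since $p_*A=0$ and $p$ is holomorphic, $p$ is constant on the stable map. Its value is a point $y\in Z$. Since $\pi_*A=[\CP^1]$, one component is a section $u$ and the others lie in fibers. The section is given by $s\mapsto(s,y)$ for $s\neq0$. The map $p$ is injective on the fibers over $s\neq0$, so the nonconstant fiber components lie over $0$. Call their classes $B_i$.

The section $f\circ u$ of $P$ is $s\mapsto(s,\phi_s(y))_0$. It is homotopic to $\si_{y_0}$ through the sections $s\mapsto(s,\phi_{\lambda s}(y))_0$, $0\le\lambda\le1$. Hence \eqref{eq:sections} and \eqref{eq:A} give
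$$
-K(F)=-K(y_0)+\sum_i\om(g_*B_i).
$$
Each term of the sum is nonnegative, because $g$ is holomorphic. Together with \eqref{eq:Z} this yields
$$
K(F)\le K(y_0)\le K(y)\le K(F).
$$
Therefore $y\in C$, $u=u_y$, and $g$ is constant on each fiber component.

The fiber components over $0$ are connected to $u_y(0)$, and both $p$ and $g$ are constant on them. So they are mapped to the single point $(0,y,y)$ of $\Ga$. By Lemma~\ref{le:local} they are constant in $X$. With only one marked point, stability now excludes all fiber components.
\end{proof}

\begin{proposition}\label{prop:nonzero}
For any K\"ahler form on $X$, we have $\GW^X_{A,1}(Z)=\pm\int_Ce(\Ee)\neq0$.
\end{proposition}

\begin{proof}
We verify the hypotheses of (G2). Let $x\in F$. A holomorphic section close to $u_x$ has constant image $y$ under $p$, and \eqref{eq:local} at $s=0$ gives $\xi^-(y)=0$. So the moduli space of unmarked spheres near these sections is parametrized by $W$.

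The normal bundle of $u_y$ is trivialized by the coordinates $(\xi^0,\xi^+,\xi^-)$ away from $s=0$, and by $(\xi^0,\xi^+,\eta^-)$ near $s=0$. By \eqref{eq:local}, it is the sum of a trivial bundle with fiber $T_yW$ and one line bundle $\Oo(-k_j)$ for each coordinate $\xi_j^-$. Its space of holomorphic sections is $T_yW$, as required.

Along $\CP^1\times F$, the map $dp$ identifies the vertical tangent sheaf of $X$ with the subsheaf of $p^*TM$ consisting of the sections whose $E_j$-components vanish to order $k_j$ at $s=0$. This description does not depend on coordinates. Hence the bundle of cokernels over $F$ is
$$
\bigoplus_jE_j\otimes H^1(\CP^1,\Oo(-k_j))\cong\Ee .
$$

The evaluation map is $(y,s)\mapsto u_y(s)$. It is transverse to $Z$, because $W$ is transverse in $M$ to the negative disc bundle over $C$. By Lemma~\ref{le:cut} the cutdown moduli space is $C$. The result now follows from (G2).
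\end{proof}

\subsection{Using the contraction}

So far we have not used the assumption that $\La_K$ is inessential. It allows us to extend $g$ over all of $X$, and to make the extension holomorphic for a second tame structure.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:effective}}]
Let $\psi_s$ be a contraction. Choose a smooth positive function $b$ on $[1,2]$ with $b(\rho)=1$ near $\rho=1$ and $b(\rho)=1/\rho$ near $\rho=2$. Define a smooth family of diffeomorphisms of $M$ by
$$
\Psi_s=\begin{cases}\phi_s&\mbox{if }0<|s|\le1,\\ \phi_{b(|s|)s}&\mbox{if }1\le|s|\le2,\\ \psi_{s/2}&\mbox{if }2\le|s|\le\infty.\end{cases}
$$
Each $\Psi_s$ preserves either $J$ or $\om$. In both cases $\Psi_s^*J$ is $\om$-compatible.

Define $G:X\to M$ by $G=g$ over $|s|<1$, and by $G(s,y)=\Psi_s(y)$ over $s\ne0$. The two definitions agree on the overlap. For $x\in F$ the sphere $G\circ u_x$ is constant on $|s|\le2$, and is $s\mapsto\psi_{s/2}(x)$ elsewhere. Hence
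$$
G_*A=B_F .
$$

Over $s\ne0$ the map $(\pi,G)$ is a diffeomorphism onto $(\CP^1\smallsetminus\{0\})\times M$, and it is biholomorphic over $0<|s|<1$. So there is an almost complex structure $J'$ on $X$ that equals $J_X$ over $|s|\le1$ and is the pullback of the product structure over $s\ne0$. Both $\pi$ and $G$ are $J'$-holomorphic.

We claim that some K\"ahler form of $(X,J_X)$ tames $J'$. Let $\nu$ be an area form on $\CP^1$. Over the compact disc $D_\infty$, the projection $\pi$ is a $J'$-holomorphic submersion, and $p^*\om$ tames the restriction $\Psi_s^*J$ of $J'$ to each fiber. Therefore $p^*\om+c\,\pi^*\nu$ tames $J'$ over $D_\infty$ when $c$ is large. Let $\Om_0$ be a K\"ahler form on $X$, and set
$$
\Om=p^*\om+c\,\pi^*\nu+\eps\,\Om_0 .
$$
This is a K\"ahler form for $J_X$, and so it tames $J'$ over $D_0$. For small $\eps>0$ it also tames $J'$ over $D_\infty$. This proves the claim.

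By Proposition~\ref{prop:nonzero} and (G1), there is a $J'$-holomorphic stable map of genus zero in class $A$. Composing it with $G$, we obtain finitely many $J$-holomorphic spheres in $M$, some perhaps constant, whose classes add up to $B_F$.
\end{proof}

\section{Examples}

The examples below show that our estimates are sharp. Give $\CP^n$ the Fubini--Study form for which a line has area $1$, and let the circle act on the homogeneous coordinates with weights $(a_0,\dots,a_n)$. The fixed component on which the coordinates of weight $a$ are nonzero has moment value $a-\frac1{n+1}\sum a_i$. The class of the loop in $\pi_1(PU(n+1))$ is $\sum a_i$ modulo $n+1$.

\begin{example}
For $n\ge2$ the action with weights $(1,0,\dots,0,-1)$ is inessential and has at most twofold isotropy. Its maximum is a point with weights $(-1,\dots,-1,-2)$. So one cannot allow twofold isotropy in Theorem~\ref{thm:free}, and the bound $-2$ in Corollary~\ref{cor:weights} cannot be improved.
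\end{example}

\begin{example}\label{ex:visible}
The action on $\CP^4$ with weights $(1,1,0,0,-2)$ is inessential. Let $F$ be the line of weight $0$. Its normal bundle consists of two copies of $\Oo(1)$ of weight $+1$ and one of weight $-2$. Thus $\Ee=\Oo(1)$ and $F$ is homologically visible. We have $K(F)=m(F)=0$, as Theorem~\ref{thm:kahler} predicts, but $F$ is not semifree. There is a sphere with threefold isotropy that crosses the level of $F$.
\end{example}

\begin{example}
For $k\ge2$, consider the action on $\CP^k$ with weights $(k,1,0,\dots,0)$, which also appears in~\cite{MT}. It is inessential, with $K_{\max}=k-1$ and $K_{\min}=-1$, and the weights at its maximum are $\ge-k$. So Proposition~\ref{prop:skew} and Theorem~\ref{thm:seidel}(i) are sharp.

The action on $\CP^3$ with weights $(2,1,0,0)$ has at most twofold isotropy and a semifree fixed point at level $\frac14$. Theorem~\ref{thm:seidel}(ii) gives $v(\Ss(\La_K))\ge\frac14$. Equality holds, because this loop is homotopic to the one with weights $(1,1,1,0)$, whose maximum is semifree and lies at level $\frac14$.
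\end{example}

\begin{remark}\label{rmk:open}
Suppose that \eqref{eq:main} fails for a semifree component $F$ of some inessential action. By Theorem~\ref{thm:kahler} the action is not K\"ahler, and so $\dim M\ge6$. By Lemma~\ref{le:perturb} we may perturb $\om$ so that $K(F)\ne0$. Then, by Theorem~\ref{thm:twofold}, isotropy of order at least three occurs on every regular level between $0$ and $K(F)$. We do not know whether such an action exists.

Neither of our arguments extends to this case as it stands. If a level contains a point with stabilizer $\Z/3$, then in \S\ref{sec:seidel} the slope of $H_+$ must stay below $\frac13$ and that of $H_-$ above $\frac23$, so the two functions no longer almost coincide above the slab. In \S\ref{sec:kahler}, integrability is needed to resolve the graph of the action.
\end{remark}

\end{document}
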